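\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainconjecture}[mainthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\title[Character degrees of Sylow subgroups]
{The number of character degrees\\ of a Sylow subgroup}
\author{Claude}
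\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$. A conjecture of
Isaacs, Moret\'o, Navarro and Tiep bounds the number of character
degrees of $P$ in terms of the degrees of $G$, and Moret\'o has
proposed a counterpart for defect groups and character heights. We
disprove both conjectures for every prime, and show that no other
bounding function can rescue them. There are groups with one
$p$-block, seven character heights and at most $23$ character degrees
whose Sylow $p$-subgroups have arbitrarily many character degrees. We
also give a bound that does hold in all finite groups, and prove that
it is best possible up to an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with what the character degrees of a finite
group say about those of its Sylow subgroups.

Let $G$ be a finite group and $p$ a prime. We write $n_p$ for the
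$p$-part of a positive integer $n$, and set
\[
\cd(G):=\{\chi(1):\chi\in\Irr(G)\}\quad\text{and}\quad
\cd_p(G):=\{\chi(1)_p:\chi\in\Irr(G)\}.
\]
For a $p$-block $B$ of $G$, the set of heights of the irreducible
characters in $B$ is denoted by $\hgt(B)$. By the It\^o--Michler
theorem, if $|\cd_p(G)|=1$ then a Sylow $p$-subgroup of $G$ has only
one character degree. The following extension goes back to the work of
Isaacs, Moret\'o, Navarro and Tiep \cite{IMNT}. We state it as it
appears in \cite[Conjecture~4.3]{Mor26}.

\begin{mainconjecture}\label{conj:A}
If $P$ is a Sylow $p$-subgroup of a finite group $G$, then
$|\cd(P)|\leq|\cd_p(G)|+1$.
\end{mainconjecture}

Its version for blocks is due to Moret\'o
\cite[Conjecture~4.6]{Mor26}.

\begin{mainconjecture}\label{conj:B}
If $B$ is a $p$-block of a finite group with defect group $D$, then
$|\cd(D)|\leq|\hgt(B)|+1$.
\end{mainconjecture}

Groups with exactly one character degree divisible by $p$ are analyzed
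in \cite{IMNT}, and the case $|\hgt(B)|=1$ of Conjecture~\ref{conj:B}
follows from the solution of Brauer's height zero conjecture
\cite{MNST,Ruh}. Two neighboring problems have seen recent progress.
For the Eaton--Moret\'o conjecture \cite{EM}, which compares the
\emph{smallest} nontrivial members of $\cd(D)$ and $\hgt(B)$, see
\cite{AGNS,LWZZ}. The conjecture on subgroup chains above
$\mathbf{N}_G(P)$ that accompanies Conjecture~\ref{conj:A} in
\cite{Mor26} was disproved by Chen and Zhao \cite{CZ}.

There are natural ways to weaken Conjecture~\ref{conj:A}. Instead of
$p$-parts, one may count the degrees divisible by $p$, as in
\cite{IMNT}, or even all the degrees of $G$. One may also ask only for
a bound by some function of that number, possibly depending on $p$.
Our main result shows that all of these versions fail.

\begin{mainthm}\label{thm:C}
Let $p$ be a prime, let $q=p^a$ with $a\geq2$, and set
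\[
\Delta:=\{1,\ q,\ q^2,\ q^3,\ q^4,\ q^5/p,\ q^5\}.
\]
For every integer $n$ with $0\leq n\leq a/2$ there is a group $G_n$ of
order $q^{15}(q^2-1)$, with Sylow $p$-subgroup $P_n$, such that
\begin{enumerate}
\item $\cd_p(G_n)=\Delta$ and $|\cd(G_n)|\leq 23$;
\item $\cd(P_n)=\Delta\cup\{q^5p^j:1\leq j\leq n\}$, so that
$|\cd(P_n)|=7+n$;
\item $G_n$ has a unique $p$-block, and $G_n/\bO_p(G_n)\cong\SL_2(q)$;
\item the complex group algebras $\CC G_n$ and $\CC G_0$ are
isomorphic.
\end{enumerate}
Consequently, for each fixed prime $p$, the number $|\cd(P)|$ is not
bounded by any function of $|\cd(G)|$, and $|\cd(D)|$ is not bounded
by any function of $|\hgt(B)|$. In particular,
Conjectures~\ref{conj:A} and~\ref{conj:B} are false for every prime.
\end{mainthm}

By (2) and (4), even the degrees of $G$ with their multiplicities do
not tell a Sylow subgroup with seven degrees from one with a great
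many. The information that is missing from Conjecture~\ref{conj:A} is
the order of $P/\bO_p(G)$.

\begin{mainthm}\label{thm:D}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and write
$|P:\bO_p(G)|=p^a$. Then
\[
|\cd(P)|\leq (a+1)\,|\cd_p(G)|.
\]
On the other hand, for every prime $p$ and all integers $a\geq2$ and
$k\geq 7$, there is a group $G$ with $|P:\bO_p(G)|=p^a$ and
$|\cd_p(G)|\leq k$ such that $|\cd(P)|\geq (a+1)(k-6)/4$.
\end{mainthm}

Our approach comes from the work of Hung and Moret\'o \cite{HM} on the
codegree isomorphism problem. They control the $p$-parts of the
degrees of the characters lying over an elementary abelian normal
$p$-subgroup in two ways: through inertia groups
\cite[Proposition~5.1]{HM}, and by inducing a character $\psi$ of a
Sylow subgroup to obtain $\chi\in\Irr(G)$ with
$\chi(1)_p\leq\psi(1)$ \cite[Proposition~5.5]{HM}. We ask how much is
lost in passing from $\psi$ to $\chi$. The upper bound in
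Theorem~\ref{thm:D} is a short consequence of their induction
argument.

The real task is to make the loss as irregular as possible. We
construct a group $K$, a module $W$ and a homomorphism
$\varphi:K\to(\F_q,+)$ that maps \emph{every} vector stabilizer in $K$
onto a subgroup of index at most $p$, although a Sylow $p$-subgroup of
$K$ has a regular orbit on $W$. We then glue a Heisenberg group $E$ to
$K$ along $\varphi$. The characters of the resulting semidirect
product involve only $E$ and its maximal subgroups, each of which has
two degrees. The characters of its Sylow subgroup also involve a
subgroup of index $q$ in $E$, and we are free to choose this subgroup.

Section~\ref{sec:2} collects the character theory that we need, all of
it elementary. The module is studied in Section~\ref{sec:3}, and
Theorems~\ref{thm:C} and~\ref{thm:D} are proved in
Section~\ref{sec:4}. In Section~\ref{sec:5} we turn to solvable
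groups, for which Conjectures~\ref{conj:A} and~\ref{conj:B} also fail.

\section{Character degrees of fiber products}\label{sec:2}

In this section we compute the degrees of the groups that will occur
as inertia groups. To keep track of multiplicities, we write
\[
\zeta_L(s):=\sum_{\eta\in\Irr(L)}\eta(1)^{-s}
\]
for a finite group $L$. Two finite groups have isomorphic complex
group algebras if and only if they have the same function $\zeta$. For
sets of integers $I$ and $J$, we put $I\cdot J:=\{ij:i\in I,\ j\in J\}$.

We start with the well-known description of the characters of a split
extension. If $L$ acts by automorphisms on a finite abelian group $W$,
we denote by $L_w$ the stabilizer of $w\in W$, and by $W^*$ the group
$\Irr(W)$ with the induced action of $L$.

\begin{lem}\label{lem:split}
In this notation,
\[
\zeta_{W^*\rtimes L}(s)=\sum_w |L:L_w|^{-s}\,\zeta_{L_w}(s),
\]
where $w$ runs over representatives of the $L$-orbits on $W$.
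\end{lem}

\begin{proof}
Identify $W$ with $\Irr(W^*)$. The inertia group of $w$ is
$W^*\rtimes L_w$, and $w$ extends to a linear character of this group
that is trivial on $L_w$. By Gallagher's theorem and the Clifford
correspondence \cite[Corollary~6.17 and Theorem~6.11]{Isaacs}, the
irreducible characters lying over $w$ are parametrized by
$\eta\in\Irr(L_w)$ and have degrees $|L:L_w|\eta(1)$.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $\varphi:L\to A$ and $\pi:E\to A$ be homomorphisms of finite
groups, with $A$ abelian and $\pi$ surjective. Put
\[
\widetilde L:=\{(l,h)\in L\times E:\varphi(l)=\pi(h)\}
\quad\text{and}\quad E_1:=\pi^{-1}(\varphi(L)).
\]
If $\varphi(\bZ(L))=\varphi(L)$, then
$\zeta_{\widetilde L}=\zeta_L\zeta_{E_1}/|\varphi(L)|$. In particular,
$\cd(\widetilde L)=\cd(L)\cdot\cd(E_1)$.
\end{lem}

\begin{proof}
The group $\widetilde L$ is the kernel of the homomorphism
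\[
L\times E_1\to\varphi(L),\qquad (l,h)\mapsto\varphi(l)\pi(h)^{-1}.
\]
By hypothesis, this homomorphism is surjective on the central subgroup
$\bZ(L)\times1$. So $L\times E_1$ is the product of $\widetilde L$ and
a central subgroup, and every irreducible character of $L\times E_1$
restricts irreducibly to $\widetilde L$. By Gallagher's theorem, each
irreducible character of $\widetilde L$ is the restriction of exactly
$|\varphi(L)|$ of them.
\end{proof}

From now until the end of Section~\ref{sec:4}, we let $F:=\F_q$ with
$q=p^a$ and $a\geq2$, and $E$ denotes the Heisenberg group over $F$.
Thus $E=F^3$ with multiplication
\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').
\]
Its center is $Z=\{(0,0,z):z\in F\}$, and $E/Z\cong F^2$. For an
$\F_p$-subspace $X$ of $F^2$, let $E_X$ be its preimage in $E$. Choose
$\omega$ with $F=\F_p(\omega)$. For $0\leq n\leq a/2$, define
\[
X_n:=\langle\omega^i:0\leq i<n\rangle_{\F_p}\times
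\langle\omega^j:0\leq j<a-n\rangle_{\F_p}\subseteq F^2 .
\]
Note that $|X_n|=q$.

\begin{lem}\label{lem:heis}
With the above notation, the following hold.
\begin{enumerate}
\item $\cd(E)=\{1,q\}$.
\item If $X$ has index $p$ in $F^2$, then $\cd(E_X)=\{1,q/p\}$, and
$\zeta_{E_X}$ does not depend on $X$.
\item $\cd(E_{X_n})=\{1,p,\dots,p^n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Tr:F\to\F_p$ be the trace and $\xi\in\CC$ a primitive $p$th root
of unity. The irreducible characters of $Z$ are
$\lambda_t:(0,0,z)\mapsto\xi^{\Tr(tz)}$ for $t\in F$. Composing the
commutator map with $\lambda_t$ gives the alternating $\F_p$-bilinear
form
\[
\beta_t\bigl((x,y),(x',y')\bigr):=\Tr\bigl(t(xy'-x'y)\bigr)
\]
on $F^2$. Let $X$ be any $\F_p$-subspace, let $2r$ be the rank of the
restriction of $\beta_t$ to $X$, and let $Y$ be the radical of this
restriction. Consider $\chi\in\Irr(E_X|\lambda_t)$. By Schur's lemma,
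the elements of $E_Y$ act as scalars in a representation affording
$\chi$. For $g\in E_X\setminus E_Y$ there is $h\in E_X$ with
$\lambda_t([g,h])\neq1$, and then
$\chi(g)=\chi(g^h)=\lambda_t([g,h])\chi(g)$ forces $\chi(g)=0$. Hence
$\chi(1)^2=|X:Y|=p^{2r}$. It follows that $\Irr(E_X|\lambda_t)$
consists of $|X|/p^{2r}$ characters of degree $p^r$.

We have $\beta_0=0$. For $t\neq0$ the form $\beta_t$ is nondegenerate,
so it has rank $2a$ on $F^2$ and rank $2a-2$ on every subspace of
index $p$. This proves (1) and (2).

For $X=X_n$, the number $r$ is the rank of the Hankel matrix
\[
(h_{i+j})_{0\leq i<n,\ 0\leq j<a-n},\qquad h_l:=\Tr(t\omega^l),
\]
and so $r\leq n$. As $t$ runs over $F$, the vector
$(h_0,\dots,h_{a-1})$ runs over $\F_p^a$. Given $r$ with
$1\leq r\leq n$, take $h_{r-1}=1$ and all the other coordinates zero.
Since $r\leq n\leq a-n$, the matrix has exactly $r$ nonzero entries,
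and they lie in distinct rows and columns. Its rank is therefore $r$.
As $t=0$ gives rank zero, (3) follows.
\end{proof}

\section{An action on $2\times4$ matrices}\label{sec:3}

We now construct the module announced in the Introduction. Let
$S:=\SL_2(q)$, let $T$ be a Sylow $p$-subgroup of $S$, and let $U$ be
the group of matrices
\[
u(b,c,d,e):=\begin{pmatrix}1&b&d&e\\0&1&c&0\\0&0&1&0\\0&0&0&1
\end{pmatrix},\qquad b,c,d,e\in F.
\]
Its multiplication is
\[
u(b,c,d,e)\,u(b',c',d',e')=u(b+b',\ c+c',\ d+d'+bc',\ e+e').
\]
Thus $U\cong E\times(F,+)$ and $\cd(U)=\{1,q\}$. The two subgroups
defined by $b=0$ and by $c=0$ are abelian. Set
\[
K:=S\times U,\qquad Q:=T\times U,\qquad m:=q^2-1,
\]
so that $|K|=mq^5$ and $Q$ is a Sylow $p$-subgroup of $K$. Define a
homomorphism $\varphi:K\to(F,+)$ by
\[
\varphi\bigl(g,u(b,c,d,e)\bigr):=b+c+e^p.
\]

Let $W$ be the additive group of $2\times4$ matrices over $F$, on
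which $K$ acts by $w\cdot(g,u):=g^{-1}wu$. We write
$w=(v_1,v_2,v_3,v_4)$, where the $v_i\in F^2$ are the columns of $w$.
Then $(g,u(b,c,d,e))$ fixes $w$ if and only if
\begin{equation}\label{eq:stab}
\begin{aligned}
gv_1&=v_1, &\qquad gv_2&=v_2+bv_1,\\
gv_3&=v_3+cv_2+dv_1, &\qquad gv_4&=v_4+ev_1.
\end{aligned}
\end{equation}

We will use the following facts about the natural module of $S$. For
$0\neq v\in F^2$, the stabilizer $S_v$ is an abelian Sylow
$p$-subgroup of $S$, and it acts trivially on $F^2/Fv$. If
$v'\notin Fv$, then the equation $gv'=v'+\tau v$ defines an
isomorphism $g\mapsto\tau$ from $S_v$ onto $(F,+)$. Lastly, either
$T=S_v$ or $T\cap S_v=1$, and both cases occur.

For $L\in\{K,Q\}$ and $w\in W$, put
\[
\mathcal D_L(w):=\{|L:L_w|\,\eta(1):\eta\in\Irr(L_w)\}.
\]
We call $w$ \emph{singular} if $v_1$ and $v_2$ are linearly dependent
over $F$, and \emph{nonsingular} otherwise.

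\begin{prop}\label{prop:singular}
If $w$ is singular and $L\in\{K,Q\}$, then $\varphi(\bZ(L_w))=F$.
Moreover, with $w$ running over the singular matrices,
\begin{align*}
\bigcup_w\mathcal D_K(w)&=\bigl(\cd(S)\cdot\{1,q\}\bigr)\cup
\{m,\ mq,\ mq^2,\ mq^3\},\\
\bigcup_w\mathcal D_Q(w)&=\{1,\ q,\ q^2,\ q^3,\ q^4\}.
\end{align*}
\end{prop}

\begin{proof}
Write $L=S_0\times U$ and $|L|=\mu q^5$, so that $(S_0,\mu)$ is
$(S,m)$ or $(T,1)$.

Suppose first that $v_1=0$. Then \eqref{eq:stab} puts no condition on
$b$, $d$ or $e$. The elements $(1,u(0,0,0,e))$ are central in $K$, fix
$w$, and have image $e^p$ under $\varphi$. Hence
$\varphi(\bZ(L_w))=F$. To find the degrees, we distinguish two cases.

\medskip

(i) Let $v_1=v_2=0$. Then $L_w=S_1\times U$, where $S_1$ is the
subgroup of $S_0$ fixing both $v_3$ and $v_4$. If $w=0$, then
$\mathcal D_L(w)=\cd(S_0)\cdot\{1,q\}$. Otherwise $S_1$ is abelian of
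order $q$ or $1$, and $\mathcal D_L(w)$ is $\{\mu,\mu q\}$ or
$\{\mu q,\mu q^2\}$, respectively. Both possibilities occur.

\medskip

(ii) Let $v_1=0$ and $v_2\neq0$. Then $g$ runs over the subgroup $S_1$
of $S_0$ fixing both $v_2$ and $v_4$, which has order $1$ or $q$, and
$c$ is determined by $gv_3=v_3+cv_2$. So $|L_w|=q^3|S_1|$. If $S_1=1$
or $v_3\in Fv_2$, then $c=0$ throughout $L_w$, and $L_w$ is abelian.
Otherwise $g\mapsto c$ is a bijection from $S_1$ to $F$, and the
projection $L_w\to U$ is an isomorphism. In each case,
$\mathcal D_L(w)\subseteq\{\mu q,\mu q^2\}$.

\medskip

It remains to consider $v_1\neq0$ and $v_2\in Fv_1$. Here
\eqref{eq:stab} gives $g\in S_1:=S_0\cap S_{v_1}$ and $b=0$. Thus
$L_w$ is abelian. Each choice of $g\in S_1$ and $c\in F$ determines
unique values of $d$ and $e$ satisfying \eqref{eq:stab}, so
$|L_w|=q|S_1|$. If $g=1$ then $e=0$, and the value of $\varphi$ is
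$c$. Hence $\varphi(\bZ(L_w))=\varphi(L_w)=F$. Finally,
$\mathcal D_K(w)=\{mq^3\}$, while $\mathcal D_Q(w)$ is $\{q^3\}$ if
$T$ fixes $v_1$ and $\{q^4\}$ if it does not.
\end{proof}

The difference between $K$ and $Q$ shows up at the nonsingular
matrices.

\begin{prop}\label{prop:nonsingular}
Let $w$ be nonsingular.
\begin{enumerate}
\item $K_w$ is abelian of order $q$, and $|F:\varphi(K_w)|\in\{1,p\}$.
\item $Q_w=K_w$ if $T$ fixes $v_1$, and $Q_w=1$ otherwise.
\end{enumerate}
Furthermore, both indices in {\rm(1)} occur among the nonsingular
matrices with any given nonzero first column.
\end{prop}

\begin{proof}
Let $g\in S_{v_1}$. Then $gv_i-v_i\in Fv_1$ for all $i$. As $v_1$ and
$v_2$ are independent, \eqref{eq:stab} has a unique solution
$(b,c,d,e)$, and this solution has $c=0$. So the projection
$K_w\to S_{v_1}$ is an isomorphism. This gives the first assertion of
(1). It also gives (2), because $Q_w$ is the preimage of
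$T\cap S_{v_1}$.

Define $\gamma\in F$ by $v_4-\gamma v_2\in Fv_1$. Then $e=\gamma b$,
and $b$ runs over $F$ as $g$ runs over $S_{v_1}$. Therefore
$\varphi(K_w)$ is the image of the additive map
\[
F\to F,\qquad b\mapsto b+\gamma^pb^p.
\]
This map is given by a nonzero polynomial of degree at most $p$, so
its kernel has order $1$ or $p$. The kernel is trivial for $\gamma=0$
and equals $\F_p$ for $\gamma=-1$.
\end{proof}

\begin{remark}
The term $b+c$ in $\varphi$ is the one that defines the usual
nondegenerate (Gelfand--Graev) character of the unitriangular group of
degree three. The fourth column and the parameter $e$ supply the
central elements needed when $v_1=0$. The Frobenius twist is
essential: with $e$ in place of $e^p$, the case $\gamma=-1$ would give
$\varphi(K_w)=0$.
\end{remark}

\section{Theorems \ref{thm:C} and \ref{thm:D}}\label{sec:4}

We are ready to define the groups. Fix $n$ with $0\leq n\leq a/2$.
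Since $E/E_{X_n}$ is elementary abelian of order $q$, there is a
surjective homomorphism $\pi:E\to(F,+)$ with kernel $E_{X_n}$. For
$L\leq K$, put
\[
\widetilde L:=\{(l,h)\in L\times E:\varphi(l)=\pi(h)\}.
\]
The projection $\widetilde L\to L$ is surjective, and its kernel
$1\times E_{X_n}$ has order $q^2$. We let $\widetilde L$ act on $W$
through this projection, and define
\[
G_n:=W^*\rtimes\widetilde K\quad\text{and}\quad
P_n:=W^*\rtimes\widetilde Q.
\]
Then $|G_n|=q^8\cdot mq^5\cdot q^2=q^{15}(q^2-1)$, and $P_n$ is a
Sylow $p$-subgroup of $G_n$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $L\in\{K,Q\}$. The groups $L$ and $\widetilde L$ have the same
orbits on $W$, and the stabilizer of $w$ in $\widetilde L$ is
$\widetilde{L_w}$. By Propositions~\ref{prop:singular}
and~\ref{prop:nonsingular}, we have $\varphi(\bZ(L_w))=\varphi(L_w)$
for every $w$. Put $E(L,w):=\pi^{-1}(\varphi(L_w))$, a subgroup of $E$
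containing $Z$. Lemmas~\ref{lem:split} and~\ref{lem:fiber} now yield
\begin{equation}\label{eq:zeta}
\zeta_{W^*\rtimes\widetilde L}(s)=\sum_w
\frac{|L:L_w|^{-s}}{|\varphi(L_w)|}\,
\zeta_{L_w}(s)\,\zeta_{E(L,w)}(s),
\end{equation}
where $w$ runs over representatives of the $L$-orbits. In particular,
\begin{equation}\label{eq:cd}
\cd(W^*\rtimes\widetilde L)=\bigcup_{w\in W}
\mathcal D_L(w)\cdot\cd(E(L,w)).
\end{equation}

\medskip

(1) Take $L=K$. If $w$ is singular, then $E(K,w)=E$. If $w$ is
nonsingular, then $\mathcal D_K(w)=\{mq^4\}$ and $E(K,w)$ has index
$1$ or $p$ in $E$, with both indices occurring. By \eqref{eq:cd},
Lemma~\ref{lem:heis} and Proposition~\ref{prop:singular},
\[
\cd(G_n)=\bigl(\cd(S)\cdot\{1,q,q^2\}\bigr)\cup
\bigl(\{m\}\cdot\Delta\bigr).
\]
Every degree of $S=\SL_2(q)$ is one of $1$, $q$, $q\pm1$ or, for odd
$q$, $(q\pm1)/2$, see \cite[\S38]{Dornhoff}. So
$\cd(S)\cdot\{1,q,q^2\}$ has at most $4+4\cdot3=16$ members, and their
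$p$-parts lie in $\{1,q,q^2,q^3\}$. Hence $\cd_p(G_n)=\Delta$ and
$|\cd(G_n)|\leq16+7=23$.

\medskip

(2) Take $L=Q$. The singular matrices contribute
$\{1,q,\dots,q^4\}\cdot\{1,q\}$ to \eqref{eq:cd}. The nonsingular
matrices whose first column is fixed by $T$ contribute
$\{q^4\}\cdot\{1,q/p,q\}$. Together these give $\Delta$. For the
remaining nonsingular matrices we have $Q_w=1$, and so
$\mathcal D_Q(w)=\{q^5\}$ and $E(Q,w)=E_{X_n}$. By
Lemma~\ref{lem:heis}(3), they contribute
$\{q^5\}\cdot\{1,p,\dots,p^n\}$. Since $a\geq2$, we have $|\Delta|=7$,
and (2) follows.

\medskip

(3) As $\varphi$ is trivial on $S$, we have
$\widetilde K\cong S\times\widetilde U$. Thus
$N:=W^*\rtimes\widetilde U$ is a normal $p$-subgroup of $G_n$ with
quotient $S$, and therefore $N=\bO_p(G_n)$. It is clear from
\eqref{eq:stab} that $K$ acts faithfully on $W$, and hence on $W^*$.
So
\[
\bC_{G_n}(N)\leq\bC_{G_n}(W^*)=W^*\times E_{X_n}\leq N.
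\]
By \cite[Corollary~9.21]{Navarro}, only one $p$-block of $G_n$ covers
the unique $p$-block of $N$. Hence $G_n$ has a unique $p$-block $B$.

\medskip

(4) For $L=K$, the only terms in \eqref{eq:zeta} that could depend on
$n$ are the functions $\zeta_{E(K,w)}$. The index of $E(K,w)$ in $E$
is $|F:\varphi(K_w)|\in\{1,p\}$, which is independent of $n$. By
Lemma~\ref{lem:heis}(2), this index determines $\zeta_{E(K,w)}$. Thus
$\zeta_{G_n}=\zeta_{G_0}$.

\medskip

The block $B$ has defect group $P_n$, and
$|\hgt(B)|=|\cd_p(G_n)|=7$. Since $|\cd(P_n)|=7+n$, the last
assertions of the theorem follow on taking $a=2n$ and letting $n$
grow.
\end{proof}

The first step in the next proof is the argument used in
\cite[Proposition~5.5]{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\psi\in\Irr(P)$. The degree of $\psi^G$ has $p$-part $\psi(1)$,
so some irreducible constituent $\chi$ of $\psi^G$ satisfies
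$\chi(1)_p\leq\psi(1)$. Let $\theta\in\Irr(\bO_p(G))$ lie under
$\psi$. Then $\theta$ lies under $\chi$, and by Clifford's theorem
$\theta(1)$ divides $\chi(1)_p$. Also, $\psi$ is a constituent of
$\theta^P$. Altogether,
\[
\chi(1)_p\leq\psi(1)\leq p^a\theta(1)\leq p^a\chi(1)_p.
\]
Hence $\cd(P)\subseteq\cd_p(G)\cdot\{1,p,\dots,p^a\}$, which gives the
upper bound.

Now let $a\geq2$ and $k\geq7$. Put $n:=\lfloor a/2\rfloor$ and
$t:=\lfloor(k-7)/2\rfloor$, and let $G$ be the direct product of $G_n$
and $t$ copies of $E$. Then $G/\bO_p(G)\cong\SL_2(q)$, so
$|P:\bO_p(G)|=p^a$. The set
\[
\cd_p(G)=\{q^i:0\leq i\leq t+5\}\cup\{q^i/p:5\leq i\leq t+5\}
\]
has $2t+7\leq k$ members. The numbers $q^{5+i}p^j$ with
$0\leq i\leq t$ and $0\leq j\leq n$ belong to $\cd(P)$, and they are
distinct because $n<a$. Therefore
\[
|\cd(P)|\geq(n+1)(t+1)\geq\frac{a+1}{2}\cdot\frac{k-6}{2},
\]
and the proof is complete.
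\end{proof}

\begin{remark}
The large supply of degrees is already present in $\bO_p(G_n)$. For
nonsingular $w$ we have $U_w=1$, so Lemmas~\ref{lem:split}
and~\ref{lem:heis} show that $q^4p^j\in\cd(\bO_p(G_n))$ for
$0\leq j\leq n$. Thus the number of degrees of the Fitting subgroup of
a finite group $G$ is not bounded in terms of $|\cd(G)|$ either.
\end{remark}

\section{Further remarks}\label{sec:5}

The groups in Theorem~\ref{thm:C} are not $p$-solvable. If one only
wants to violate the stated inequalities, a much simpler solvable
example is available.

\begin{prop}\label{prop:solvable}
For every prime $p$, Conjectures~\ref{conj:A} and~\ref{conj:B} fail
for some solvable group.
\end{prop}

\begin{proof}
Let $r:=p^p$ and $\ell:=(r-1)/(p-1)$, and let $C$ be the subgroup of
order $\ell$ of $\F_r^\times$. Since $\ell\equiv1\pmod{p-1}$, we have
$\F_r^\times=C\times\F_p^\times$. In particular, every coset of $C$ is
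stable under $\Gamma:=\Gal(\F_r/\F_p)$. Let $L$ be the group of
automorphisms of $V:=\F_r^2$ of the form
\[
(x,y)\mapsto(cx^\sigma,\ cy^\sigma+bx^\sigma),\qquad
c\in C,\quad b\in\F_r,\quad \sigma\in\Gamma.
\]
Then $|L|=\ell rp$, and the maps with $c=1$ form a nonabelian Sylow
$p$-subgroup $R$ of $L$. The maps with $\sigma=1$ form an abelian
normal subgroup of index $p$. So $L$ is solvable, and every subgroup
of $L$ has its degrees in $\{1,p\}$.

Set $H:=V^*\rtimes L$. The $L$-orbit of $(0,y)$ has size $1$ or
$\ell$. For $x\neq0$, the $L$-orbit of $(x,y)$ is $Cx\times\F_r$, and
the stabilizer has order $p$. By Lemma~\ref{lem:split},
\[
\cd_p(H)=\{1,p,r\}.
\]
The $R$-orbit of $(x,0)$ has size $r$ if $x\in\F_p^\times$, and size
$pr$ if $x\notin\F_p$. Hence the Sylow $p$-subgroup $V^*\rtimes R$ of
$H$ has the degrees $1$, $p$, $r$ and $pr$.

Now take $G:=H\times H$. Then $\cd_p(G)=\{1,p,p^2,r,pr,r^2\}$, a set
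with six members if $p$ is odd and five if $p=2$. A Sylow $p$-subgroup
of $G$ has all the degrees $p^ir^j$ with $0\leq i,j\leq2$. There are
nine of these if $p$ is odd and seven if $p=2$. Thus
Conjecture~\ref{conj:A} fails for $G$. The normal $p$-subgroup
$V^*\times V^*$ of $G$ is self-centralizing, so $G$ has a unique
$p$-block, and Conjecture~\ref{conj:B} fails too.
\end{proof}

We have not decided whether the stronger failure in
Theorem~\ref{thm:C} can occur in $p$-solvable groups. Applying
Theorem~\ref{thm:D} to $G/\bO_{p'}(G)$, we see that it cannot if the
following has an affirmative answer.

\begin{question}
Let $G$ be a finite $p$-solvable group. Is
$\log_p|G:\bO_{p',p}(G)|_p$ bounded in terms of $|\cd_p(G)|$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGNS}
A. Arranz, J. G\'omez-Serrano, G. Navarro and A.\,A. Schaeffer Fry,
On the Eaton--Moret\'o conjecture for principal blocks of finite
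groups, arXiv:2608.16398.

\bibitem{CZ}
G. Chen and W. Zhao, A counterexample to a conjecture of Moret\'o,
arXiv:2609.26471.

\bibitem{Dornhoff}
L. Dornhoff, \emph{Group Representation Theory, Part A}, Marcel
Dekker, New York, 1971.

\bibitem{EM}
C.\,W. Eaton and A. Moret\'o, Extending Brauer's height zero
conjecture to blocks with nonabelian defect groups, \emph{Int. Math.
Res. Not. IMRN} (2014), 5581--5601.

\bibitem{HM}
N.\,N. Hung and A. Moret\'o, The codegree isomorphism problem for
finite simple groups II, arXiv preprint, June 2024.

\bibitem{Isaacs}
I.\,M. Isaacs, \emph{Character Theory of Finite Groups}, Academic
Press, New York, 1976.

\bibitem{IMNT}
I.\,M. Isaacs, A. Moret\'o, G. Navarro and P.\,H. Tiep, Groups with
just one character degree divisible by a given prime, \emph{Trans.
Amer. Math. Soc.} \textbf{361} (2009), 6521--6547.

\bibitem{LWZZ}
Y. Liu, L. Wang, J. Zhang and F. Zhou, The Eaton--Moret\'o conjecture
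holds true for $p$-solvable groups, arXiv:2608.22813.

\bibitem{MNST}
G. Malle, G. Navarro, A.\,A. Schaeffer Fry and P.\,H. Tiep, Brauer's
height zero conjecture, \emph{Ann. of Math.} \textbf{200} (2024),
557--608.

\bibitem{Mor26}
A. Moret\'o, The main problem of block theory: picky elements and
subnormalizers, arXiv:2604.24565.

\bibitem{Navarro}
G. Navarro, \emph{Characters and Blocks of Finite Groups}, London
Math. Soc. Lecture Note Ser. \textbf{250}, Cambridge University Press,
Cambridge, 1998.

\bibitem{Ruh}
L. Ruhstorfer, The Alperin--McKay and Brauer's height zero conjecture
for the prime $2$, \emph{Ann. of Math.} \textbf{201} (2025), 379--457.

\end{thebibliography}

\end{document}
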